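# A short proof of the prepotential correspondence for instantons on quaternionic Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devchand, Pontecorvo and Spiro described a bijection between local equivalence classes of instantons on a quaternionic Kähler manifold and classes of holomorphic maps, called prepotentials, on an $\mathrm{SL}_2(\mathbb C)$-bundle over its Swann bundle. We give a short direct proof, in which both directions follow from one lemma on the Riemann sphere. We also correct two points of the original formulation, and show by counterexamples that both corrections are needed.

## 1. Introduction

**Known results.** Ward [W] encoded instantons as holomorphic bundles on twistor space; for quaternionic Kähler manifolds see [MS, N]. The harmonic space method [GIOS] encodes an instanton by a single Lie algebra valued function, its prepotential. This method was extended from flat space to hyperkähler manifolds in [ACD, DPS1].

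The main theorem of [DPS] (Theorems 5.3 and 5.4, with §5.3.3) extends it to quaternionic Kähler manifolds. The only proof known to us is the one given there. It lifts the instanton to the hyperkähler cone, complexifies, and applies the hyperkähler theory [DPS1, Proposition 4.1, Lemmas 4.2 and 4.6, Theorems 4.3 and 5.1]. It then descends using [DPS1, Proposition 2.2] and a vanishing lemma from [DS].

**What is new.** Let $Z$ be the twistor space. We observe that harmonic space maps onto $Z\times\mathbb P^1$. A prepotential is then just a holomorphic form $\alpha\,d\mu$ on an open subset of this product, where $\mu$ is the coordinate on the second factor. An instanton $A$ corresponds to $\alpha$ when

$$A^{0,1}=-\bar\partial b\;b^{-1},\qquad \alpha=b^{-1}\partial_\mu b \tag{1}$$

for some group valued function $b$. Given either $A$ or $\alpha$, we construct $b$ from the same lemma on $\mathbb P^1$.

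This removes the hyperkähler theory, the descent argument and the need for real analyticity. We do not assume the Ward correspondence either. Beyond textbook analysis we quote only the classical Fact in §2, which does not involve gauge fields.

Some ingredients are borrowed. Lemma 3 is the classical rigidity of the trivial bundle on $\mathbb P^1$. The Liouville argument in part (c) is Ward's. The two-point function in part (a) is the holomorphic Wilson line of [MSk, BS]. Combinations of fibre and harmonic derivatives similar to (3) below appear, for metrics, in [GIO].

**Two corrections.** Theorems 5.3 and 5.4 of [DPS] cannot be proved verbatim, because both are false as printed (see §4.1 and §4.2).

1. The two derivatives $\partial/\partial z^{+1},\partial/\partial z^{+2}$ along the Swann fibre each need an additional term. Without it, only flat connections have an analytic gauge.
2. The existence statement must exclude jumping lines. We give the necessary and sufficient condition. It holds near the base point for all normalised prepotentials, and every instanton has a normalised prepotential.

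With these corrections we prove all parts of both theorems and the resulting bijection, with no additional hypothesis on the manifold or the instanton.

## 2. Setting and statement

Let $M$ be a quaternionic pseudo-Kähler manifold of dimension $4n$, of any signature and scalar curvature. For $n=1$ this means, as usual, Einstein and half conformally flat. Let $G$ be a complex matrix Lie group with Lie algebra $\mathfrak g$. As in [DPS], a compact structure group is replaced by its complexification. All objects are $C^\infty$, and we omit pull-backs from the notation.

Regard $\mathbb H$ as the real span of $\mathrm{SU}_2$ in the complex $2\times2$ matrices. As in [DPS], we work over a trivialising open set and fix a frame $(\mathbf i,\mathbf j,\mathbf k)$ of the quaternionic structure. Then $T^{\mathbb C}M=\mathbb C^2\otimes E$, with $\mathbb H$ acting on the first factor. Let $\varepsilon_3,\dots,\varepsilon_{2n+2}$ be a frame of $E$. A $G$-connection, with local potential $A$ and curvature $F$, is an *instanton* if

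$$F(v\otimes e,\,v\otimes e')=0\qquad\text{for all } v\in\mathbb C^2,\ e,e'\in E_x,\ x\in M .$$

### Twistor space

In $Z=M\times\mathbb P^1$, the point $(x,[v])$ stands for the complex structure on $T_xM$ with $(0,1)$-space $v\otimes E_x$. Levi-Civita transport acts on the fibres by Möbius transformations. The space $T^{0,1}Z$ is spanned at $(x,[v])$ by $T^{0,1}\mathbb P^1$ and the horizontal lifts $(v\otimes e)^h$.

Thus $A$ is an instanton exactly when $F^{0,2}=0$ on $Z$. Also, a $1$-form on $M$ is determined by its $(0,1)$-part on $Z$.

**Fact** ([AHS, Sa] and [K]). *$Z$ is a complex manifold, and each line $L=\{x_0\}\times\mathbb P^1$ has normal bundle $N\cong\mathcal O(1)^{2n}$. Hence, by Kodaira's deformation theorem, there are a ball $B\subset\mathbb C^{4n}$ about $0$ and a holomorphic map $\phi:B\times\mathbb P^1\to Z$, with $\phi(0,\lambda)=(x_0,\lambda)$, whose derivative induces an isomorphism $T_0B\to H^0(L,N)$.*

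### Harmonic space

The Swann bundle [Sw] is $\mathcal S=M\times(\mathbb H^*/\pm1)$. Its point $(x,q)$ stands for a scale together with the frame $(q^{-1}\mathbf iq,\,q^{-1}\mathbf jq,\,q^{-1}\mathbf kq)$ at $x$. Its hypercomplex structure is given by this frame on horizontal vectors, and by left multiplication along the fibres.

The *harmonic space* is $\mathcal H=\mathcal S\times\mathrm{SL}_2(\mathbb C)$. Write $u_+,u_-$ for the columns of $u\in \mathrm{SL}_2(\mathbb C)$. The differentials of the four entries $q^i_j$ of $q$ form a complex coframe on $\mathbb H$. Put

$$H_0=u_+^i\frac{\partial}{\partial u_+^i}-u_-^i\frac{\partial}{\partial u_-^i},\qquad H_{++}=u_+^i\frac{\partial}{\partial u_-^i},\qquad H_{--}=u_-^i\frac{\partial}{\partial u_+^i},$$

$$e_{\pm j}=u^i_\pm\frac{\partial}{\partial q^i_j}\quad(j=1,2),\qquad e_{\pm a}=\text{horizontal lift to }\mathcal S\text{ of }\ q^{-1}u_\pm\otimes\varepsilon_a\quad(a\ge3).$$

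The fields $e_{\pm a}$, $1\le a\le 2n+2$, play the role of $\partial/\partial z^{\pm a}$ in [DPS]. The sign ambiguity of $q$ affects none of the equations below. We have

$$[H_0,H_{++}]=2H_{++},\qquad[H_{++},H_{--}]=H_0,\qquad[H_{++},e_{-a}]=e_{+a}.\tag{2}$$

The complex structure of $\mathcal H$ has $T^{0,1}\mathcal H$ spanned by the $e_{-a}$ and $T^{0,1}\mathrm{SL}_2(\mathbb C)$. Set

$$v=q^{-1}u_-,\qquad Y_j=e_{+j}+v^jH_{++}\quad (j=1,2),\qquad \mathcal K=T^{0,1}\mathcal H+\langle H_0,Y_1,Y_2\rangle .\tag{3}$$

The term $v^jH_{++}$ is the first correction. It makes $Y_j$ the derivative along the Swann fibre with $v$, rather than $u_-$, held fixed.

### Domains

Define

$$\Phi:\mathcal H\to Z\times\mathbb P^1,\qquad \Phi(x,q,u)=(x,[v],[u_+])=:(x,\lambda,\mu).$$

Give $\mathbb P^1$ the distance $d$ of the unit sphere. A *tube* over an open set $U\subset M$ is an open set of the form

$$\Omega=\{(x,\lambda,\mu):\ x\in U,\ d(\lambda,\mu)>\epsilon(x)\},\qquad 0\le\epsilon(x)<\pi .$$

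For fixed $(x,\lambda)$, the variable $\mu$ ranges over a spherical disc centred at the antipode $\lambda^*$. We also call $W=\Phi^{-1}(\Omega)$ a tube. It contains the fibre $C_x=\{(x,1)\}\times\mathrm{SL}_2(\mathbb C)$ exactly when $\epsilon(x)=0$.

By compactness, every neighbourhood of $\Phi(C_{x_0})=\{x_0\}\times\{\lambda\ne\mu\}$ contains a tube $\bigcup_{k\ge1} U_k\times\{d>1/k\}$, where the $U_k$ are neighbourhoods of $x_0$. In §4.3 we check that nothing is lost by using tubes.

### The theorem

A *gauge* on $W$ is a section of the pulled-back principal bundle. Locally over $M$ it is a $G$-valued function $b$, with potential $A^b=b^{-1}Ab+b^{-1}db$. Write $A_0,A_{\pm\pm},A_{\pm a}$ for the values of $A^b$ on $H_0,H_{\pm\pm},e_{\pm a}$. The gauge is *analytic* if $A^b$ vanishes on $\mathcal K$. In other words, it is holomorphic and

$$A_0=A_{-a}=A^b(Y_1)=A^b(Y_2)=0.$$

A *prepotential* is a holomorphic map $V:W\to\mathfrak g$ with

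$$H_0V=-2V,\qquad e_{-a}V=Y_1V=Y_2V=0.\tag{4}$$

It is *regular at $x$* if, on $W\cap C_x$, we have $V=h^{-1}H_{--}h$ for some holomorphic $G$-valued $h$ with $H_0h=0$. It is *normalised at $x_0$* if $C_{x_0}\subset W$ and $V=0$ on $C_{x_0}$. In that case it is regular at $x_0$, with $h=1$.

Two prepotentials are *equivalent* if $V'=k^{-1}Vk+k^{-1}H_{--}k$ for some $k:W\to G$ annihilated by $\mathcal K$.

**Theorem.**

**(a)** *Every instanton defined near $x_0$ has an analytic gauge on a tube containing $C_{x_0}$, with $A_{--}=0$ on $C_{x_0}$.*

**(b)** *In any analytic gauge on a tube, $A_{--}$ is a prepotential, regular at every point. It determines the other components: $A_{++}$ is the unique solution, holomorphic in $u$, of*

$$H_0A_{++}=2A_{++},\qquad H_{--}A_{++}-H_{++}A_{--}-[A_{++},A_{--}]=0,\tag{5}$$

*and $A_{+a}=-e_{-a}A_{++}$.*

**(c)** *Let $V$ be a prepotential on a tube $W$ over $U$. The set $U'\subset U$ where $V$ is regular is open. There is an instanton on $U'$, unique up to isomorphism, that has an analytic gauge on $W|_{U'}$ with $A_{--}=V$.*

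**(d)** *Two instantons on $U$, with analytic gauges on the same tube over $U$, are isomorphic if and only if their prepotentials are equivalent.*

*Consequently, $A\mapsto A_{--}$ is a bijection from gauge classes of germs of instantons at $x_0$ to classes of prepotentials normalised at $x_0$. Here two prepotentials are identified if they are equivalent on some smaller tube containing $C_{x_0}$.*

## 3. Proof

### Reduction to equations (1)

**Lemma 1.** *$\Phi$ is a surjective submersion with connected fibres, and $\mathcal K=(d\Phi)^{-1}\,T^{0,1}(Z\times\mathbb P^1)$. In the coordinate $\mu=u_+^2/u_+^1$ we have $d\Phi(H_{--})=(u_+^1)^{-2}\partial_\mu$.*

*Proof.* The map is already a submersion for fixed $q$. Its fibre over $(x,\lambda,\mu)$ is a $\mathbb C^*$-bundle over $\{q\in\mathbb H^*:q\lambda\neq\mu\}/\pm1$. The set in braces is the complement of a real $2$-plane in $\mathbb R^4$, so the fibre is nonempty and connected.

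For fixed $u$, the map $\mathcal S\to Z$ sends a frame to a fixed linear combination of its three members. It therefore commutes with parallel transport. So for $a\ge3$ we have $d\Phi(e_{-a})=(v\otimes\varepsilon_a)^h$, which has type $(0,1)$.

Differentiating $v=q^{-1}u_-$ gives $e_{\pm j}v=-v^jq^{-1}u_\pm$ and $H_{++}v=q^{-1}u_+$. Hence

$$Y_jv=0,\qquad e_{-j}v=-v^jv,\qquad H_0v=-v .$$

So the remaining generators of $\mathcal K$ annihilate $\lambda$, and they clearly annihilate $x$ and $\mu$. Their images therefore also have type $(0,1)$. This proves one inclusion. Equality follows because both sides have codimension $2n+2$.

Finally, $H_{--}$ annihilates $x,\lambda,\bar\lambda,\bar\mu$, and $H_{--}\mu=\det u/(u^1_+)^2$. ∎

By Lemma 1, the functions on $W$ annihilated by $\mathcal K$ are exactly the holomorphic functions on $\Omega$. The definitions translate as follows.

* An analytic gauge is constant on the fibres of $\Phi$, since both $A$ and $A^b$ vanish along them. So it is a map $b:\Omega\to G$ satisfying the first equation of (1).
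* A function $V$ is a prepotential exactly when $(u_+^1)^2V$ and $(u_+^2)^2V$ are annihilated by $\mathcal K$. Equivalently, $V=(u_+^1)^{-2}\alpha$ for a holomorphic $\mathfrak g$-valued form $\alpha\,d\mu$ on $\Omega$.
* The equation $A_{--}=V$ is the second equation of (1).
* Regularity at $x$ means that this second equation has a holomorphic solution $h(\lambda,\mu)$ over the single point $x$. Indeed, the fibres of $\Phi|_{C_x}$ are the $H_0$-orbits.

### Two lemmas

**Lemma 2.** *Let $b:\Omega\to G$ be smooth, and holomorphic in $\mu$. Then $b^{-1}\partial_\mu b\,d\mu$ is holomorphic if and only if $\bar\partial b\,b^{-1}$ is the pull-back of a form on $Z|_U$.*

*Proof.* Expanding both sides shows that

$$\bar\partial\,(b^{-1}\partial_\mu b)=b^{-1}\;\partial_\mu(\bar\partial b\,b^{-1})\;b .$$

The form $\bar\partial b\,b^{-1}$ has no $d\bar\mu$ term and is holomorphic in $\mu$, which ranges over a disc. So it comes from $Z|_U$ exactly when its $\mu$-derivative vanishes. ∎

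**Lemma 3.** *Let $\theta_t$ be $\mathfrak g$-valued $(0,1)$-forms on $\mathbb P^1$, depending smoothly on $t$ near $0\in\mathbb R^m$, with $\theta_0=0$. For small $t$ there is a smooth $G$-valued function $\tau(t,\lambda)$ with*

$$\bar\partial_\lambda\tau+\theta_t\tau=0,\qquad\tau(0,\cdot)=1 .$$

*Proof.* On $\mathbb P^1$ we have $H^0(\mathcal O)=\mathbb C$ and $H^1(\mathcal O)=0$. So $\bar\partial$ is an isomorphism from functions of mean zero in the Sobolev space $L^2_{k+1}$ to $(0,1)$-forms in $L^2_k$.

For $k\geq2$ the space $L^2_k$ is a Banach algebra. Hence $f\mapsto-\bar\partial(e^f)\,e^{-f}$ is a holomorphic map from $\mathfrak g$-valued $L^2_3$ functions of mean zero to $\mathfrak g$-valued $L^2_2$ forms. Its derivative at $0$ is $-\bar\partial$. The inverse function theorem gives a solution $\tau_t=e^{f_t}$, smooth in $t$ with values in $L^2_3$.

Now $\tau_t=\operatorname{mean}(\tau_t)-\bar\partial^{-1}(\theta_t\tau_t)$. By induction, $t\mapsto\tau_t$ is smooth with values in every $L^2_k$. So $\tau$ is smooth. ∎

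### Proof of (a)

We transport a frame from $(x_0,\mu)$ to a given point of $Z$ along the deformed line joining them.

Take $\phi$ from the Fact and put $\theta=\phi^*A^{0,1}$ on $B\times\mathbb P^1$. Since $A$ is an instanton, $\bar\partial\theta+\theta\wedge\theta=0$. The restriction of $\theta$ to $\{0\}\times\mathbb P^1$ vanishes, because $L$ lies over a single point of $M$. After shrinking $B$, Lemma 3 gives $\tau$ such that

$$\eta=\tau^{-1}\theta\tau+\tau^{-1}\bar\partial\tau$$

has no $d\bar\lambda$ term. Write $\eta=\sum\eta_k\,d\bar t_k$. The $d\bar\lambda\wedge d\bar t_k$ component of $\bar\partial\eta+\eta\wedge\eta=0$ says that $\eta_k$ is holomorphic in $\lambda\in\mathbb P^1$. So $\eta$ depends only on $t$.

On $B\times\mathbb P^1\times\mathbb P^1$ put

$$b(t,\lambda,\mu)=\tau(t,\lambda)\,\tau(t,\mu)^{-1}.$$

Differentiate using $\bar\partial\tau=-\theta\tau+\tau\eta$. The two terms containing $\eta$ cancel, leaving

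$$\bar\partial b=-\theta(t,\lambda)\,b+b\,\theta(t,\mu).\tag{6}$$

Consider the map $\Psi(t,\lambda,\mu)=(\phi(t,\lambda),\phi(t,\mu))\in Z\times Z$, between manifolds of dimension $4n+2$. It embeds $\Sigma=\{0\}\times\{\lambda\ne\mu\}$. Its differential is injective along $\Sigma$, because a section of $\mathcal O(1)^{2n}$ with two zeros vanishes. By the inverse function theorem along a submanifold, $\Psi$ maps a neighbourhood of $\Sigma$ biholomorphically onto a neighbourhood of $\Psi(\Sigma)$.

Transfer $b$ by $\Psi$ and restrict it to $Z\times L=Z\times\mathbb P^1$. It is then defined on a tube with $\epsilon(x_0)=0$. The last term of (6) disappears, since $A$ vanishes along $L$. What remains is $\bar\partial b=-A^{0,1}b$, so $b$ is an analytic gauge. Over $x_0$ we have $b=1$, and hence $A_{--}=0$. ∎

### Proof of (b)

By Lemma 2, $A_{--}$ is a prepotential. Since $A$ vanishes on vectors vertical over $M$, the gauge $b$ is holomorphic in $(\lambda,\mu)$. So $A_{--}$ is regular everywhere.

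The curvature of $A^b$ vanishes when one argument is the vertical field $H_{++}$. Take the other argument to be $H_0$, $H_{--}$ or $e_{-a}$, and use (2) and $A_0=A_{-a}=0$. This gives (5) and $A_{+a}=-e_{-a}A_{++}$.

If $D$ is the difference of two solutions of (5), then $f=bDb^{-1}$ satisfies $H_{--}f=0$ and $H_0f=2f$. Fix $(x,q)$. For each $u_-\ne0$, the admissible $u_+$ form a disc or a punctured disc, on which $f$ is constant. So $f$ is a holomorphic function of $u_-\in\mathbb C^2\setminus0$, homogeneous of degree $-2$. Hence $f=0$. ∎

### Proof of (c)

*Solving for $b$.* Let $V$ be regular at $x_0$, with holomorphic solution $h(\lambda,\mu)$ there. On each $\mu$-disc of $\Omega$, solve the linear holomorphic ordinary differential equation

$$\partial_\mu c=c\,\alpha,\qquad c(x,\lambda,\lambda^*)=h(\lambda,\lambda^*).$$

The solution $c:\Omega\to G$ is smooth and equals $h$ over $x_0$. By Lemma 2, $\theta=-\bar\partial c\,c^{-1}$ is a form on $Z|_U$. Its restriction to the line over $x_0$ vanishes, because $h$ is holomorphic.

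Apply Lemma 3 to the restrictions of $\theta$ to the lines $\{x\}\times\mathbb P^1$, and put $b=\tau^{-1}c$ for $x$ near $x_0$. Then

$$b^{-1}\partial_\mu b=\alpha,\qquad\bar\partial_\lambda b=0 .$$

So $b$ is holomorphic in $(\lambda,\mu)$. In particular, $U'$ is open.

*Recovering $A$.* By Lemma 2, $\beta=-\bar\partial b\,b^{-1}$ is a form on $Z$ over a neighbourhood of $x_0$. It vanishes on vertical vectors. At $(x,[v])$,

$$\beta\big((v\otimes e)^h\big)=-\big((v\otimes e)^h\,b\big)\,b^{-1}.$$

This is holomorphic in $v\in\mathbb C^2\setminus0$, because $b$ is holomorphic in $\lambda$ and parallel transport is holomorphic on the fibres. It is homogeneous of degree one, hence linear in $v$. It is also linear in $e$.

It therefore equals $A(v\otimes e)$ for a smooth $\mathfrak g$-valued $1$-form $A$ near $x_0$. Thus $A^{0,1}=-\bar\partial b\,b^{-1}$, which gives $F^{0,2}=0$. So $A$ is an instanton, and (1) holds.

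*Uniqueness and gluing.* Suppose $(A,b)$ and $(A',b')$ satisfy (1) with the same $\alpha$. Then $g=b\,b'^{-1}$ is independent of $\mu$ and holomorphic in $\lambda\in\mathbb P^1$. So it depends only on $x$. By (1), $A'$ and $g^{-1}Ag+g^{-1}dg$ have the same $(0,1)$-part on $Z$, so they are equal.

There is therefore exactly one isomorphism between the two instantons that matches their gauges. This proves uniqueness. It also shows that the isomorphisms between the local solutions satisfy the cocycle condition, so these solutions and their gauges glue over $U'$. ∎

### Proof of (d)

If $b$ is an analytic gauge, then $bk$ is analytic exactly when $\mathcal K$ annihilates $k$. The prepotential of $bk$ is then $k^{-1}A_{--}k+k^{-1}H_{--}k$. So isomorphic instantons have equivalent prepotentials.

Conversely, equivalent prepotentials become equal after such a change of gauge. The uniqueness in (c) then shows that the instantons are isomorphic.

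Finally, the map $A\mapsto A_{--}$ on germs is well defined and injective by (a) and (d), and surjective by (c). ∎

## 4. Comparison with the printed statements

Nothing in this section is used in the proof.

### 4.1. The term $v^jH_{++}$ is needed

Theorem 5.3 of [DPS] asks for a gauge $b$ with $A_{-a}=A_{+1}=A_{+2}=0$. Suppose one exists on some open set. Fix $u$, and let $x$ and $q$ range over small balls.

The fields $e_{\pm1},e_{\pm2}$ span the directions of the Swann fibre, so $b$ is independent of $q$. Thus $A^b$ is a form on $M$. It vanishes on $q^{-1}u_-\otimes E$ for an open set of $q$, and these spaces span $T^{\mathbb C}M$. So $A^b=0$ and the connection is flat there. The printed statement therefore fails for the standard instanton on $\mathbb HP^1$, whose curvature vanishes nowhere.

This argument uses only properties a) and b) that [DPS, §5.2.1] ascribes to the fields $\partial/\partial z^{\pm a}$. The error comes from treating them as commuting coordinate fields. In fact, for $a\ge3$ and any function $s$,

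$$[e_{+j}+sH_{++},\,e_{-a}]\equiv(s-v^j)\,e_{+a}$$

modulo vectors vertical over $M$. So involutivity forces $s=v^j$.

### 4.2. Regularity is needed

Take $G=\mathrm{SL}_2(\mathbb C)$ and define $V$ by $Vy=-\det(y,u_-)\,u_-$ for $y\in\mathbb C^2$. This is a quadratic function of $u_-$ alone, so it satisfies the hypotheses of [DPS, Theorem 5.4] on all of $\mathcal H$.

If $V$ came from an instanton, then on $C_x$ we would have $V=h^{-1}H_{--}h$ with $h$ holomorphic and $H_0h=0$. The nowhere vanishing vector $f=hu_+$ would satisfy

$$H_{--}f=h(Vu_++u_-)=0,\qquad H_0f=f .$$

It would be a holomorphic function of $u_-\in\mathbb C^2\setminus 0$ of degree $-1$, which is impossible.

The same obstruction occurs for the corrected equations (4). On the affine chart of $\mathbb HP^n$ with its standard frame, $\lambda$ is holomorphic on $Z$. Hence $Vy=-\det(y,v)\,v/\det(u_+,v)^2$ is a prepotential on the tube $\{\lambda\ne\mu\}$. Its restriction to every $C_x$ is the example above.

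### 4.3. Other domains

Let $V$ be a holomorphic solution of (4) on an arbitrary neighbourhood of $C_{x_0}$. The map $\Phi$ makes $\{q=1,\ |u_+|=1\}$ a circle bundle over $\{\lambda\neq\mu\}$. The circles contained in the domain of $V$ lie over an open set, which contains a tube with $\epsilon(x_0)=0$.

By Lemma 1, the functions $(u^i_+)^2V$ are locally pull-backs of holomorphic functions and are constant on these circles. They therefore define a prepotential on that tube. By the identity theorem it agrees with $V$ near $C_{x_0}$. So the theorem covers all germs of prepotentials along $C_{x_0}$.

### 4.4. Complexified harmonic space

Theorem 5.3 of [DPS] is phrased on a complexification of $\mathcal H$, which presupposes real analytic coordinates and frames on $M$. With such a choice, $c$ and $\theta$ in the proof of (c) are real analytic, so they extend holomorphically to complex $x$.

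The inverse function in Lemma 3 is holomorphic, so $\tau$ and $b$ extend as well. Since $b$ is also holomorphic in $(\lambda,\mu)$, both $b$ and $A$ are real analytic. By the uniqueness argument in (c), the potential of every instanton in every analytic gauge is real analytic. It therefore extends holomorphically to the complexified harmonic space near $W$, together with the gauge conditions and the equations in (b).
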